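\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\Bi{\operatorname{Bi}}
\newcommand\Po{\operatorname{Po}}
\newcommand\eps{\varepsilon}
\newcommand\tp{\tilde p}
\newcommand\sU{\mathsf U}
\newcommand\sA{\mathsf A}
\newcommand\sEi{\mathsf{E1}}
\newcommand\sEii{\mathsf{E2}}
\newcommand\vp{_{\mathsf v;p}}
\newcommand\cF{\mathcal F}
\newcommand\cS{\mathcal S}

\begin{document}

\title[Epidemics and vaccination: a counting proof]
{Epidemics and local vaccination on graphs with given degrees:
a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
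Let an infection spread along the edges of a random graph with given
degrees, after part of the population has been vaccinated uniformly,
through acquaintances, or through sampled edges. Britton, Janson and
Martin-L\"of found the threshold for a major outbreak, together with
its probability and size. This paper gives one short proof for all
their strategies. The main step compares the exact probability of a
union of components in two graphs that differ by a few vertices.
Existence, size and uniqueness of the giant component all follow from
this comparison, with no exploration process, branching process or
sprinkling.
\end{abstract}

\maketitle

\section{Introduction}

When a disease passes along each friendship in a community
independently with probability $p$, the people eventually infected
form a component of a random subgraph of the friendship graph.
Vaccination deletes vertices from this subgraph. To evaluate a
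vaccination strategy is therefore to decide whether a giant component
remains, and how large it is.

Britton, Janson and Martin-L\"of \cite{BJM} did this for random graphs
with given degrees. They treated uniform vaccination, the acquaintance
vaccination of Cohen, Havlin and ben-Avraham \cite{CHB}, and two
edgewise strategies. Their result contains the giant component theorem
of Molloy and Reed \cite{MR1,MR2}. The aim of the present paper is a
simpler proof of the whole result. We do not assume the Molloy--Reed
theorem; the only non-elementary fact quoted in the proof is the
Azuma--Hoeffding inequality, which is used to count degrees after
vaccination.

The proof in \cite{BJM} couples neighbourhoods to branching processes,
estimates a variance, and then merges the large components. Later
proofs of the Molloy--Reed theorem by Bollob\'as and Riordan \cite{BR}
and van der Hofstad \cite{H} also combine a local approximation with a
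global argument. The simplest proof known to us is that of Janson and
Luczak \cite{JL}. It explores the graph in continuous time, proves
uniform limit laws for the living and the sleeping half-edges, bounds
the effect of restarting the exploration, and then argues separately
for uniqueness and for the subcritical case. Janson \cite{Jperc}
deduces from it results on site and bond percolation, which cover
uniform vaccination and one edgewise strategy; he notes that the other
two strategies do not follow from them. Acquaintance vaccination has
been studied in more general models by Lelarge \cite{L} and by Ball
and Sirl \cite{BS}.

Here the exploration and its analysis are replaced by a single counting
formula, \eqref{count} below. It has one unknown factor, which cancels
when vertices are added to or removed from the graph. The closest
precedent that we know is due to R\'ath \cite{R}, who changes the
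number of vertices in $G(n,p)$ to study the component of a vertex, and
who traces the idea to \cite{AS}. The function $\psi$ that emerges in
\eqref{balance} is, up to a constant factor, the one in \cite{JL}, and
like that paper we locate the giant by asking where a component can
end. To handle vaccination we condition on the edges that cannot carry
infection, as Fountoulakis \cite{F} does for percolation, and split
vaccinated vertices into leaves, as in \cite{Jperc}. Including the
edges used for vaccination in the conditioning makes this work for all
four strategies at once.

Section~\ref{Smodels} recalls the models and Section~\ref{Sresults}
states the theorem. Section~\ref{Sprel} contains the counting lemma,
and Section~\ref{Sgiant} the rest of the proof.

\section{Models}\label{Smodels}

\subsection{Graphs}
For each $n$ we are given degrees $d_1,\dots,d_n\ge0$ with even sum
$2m$. Give vertex $i$ a set of $d_i$ half-edges and pair all half-edges
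uniformly at random. The result is the \emph{configuration multigraph}
$G^*$ \cite{B}. Conditioned on having no loops or multiple edges, it is
the uniform simple graph $G$ with these degrees. Let $n_d$ be the
number of vertices of degree $d$. Limits are taken as $n\to\infty$.

\begin{condition}\label{C1}
There is a probability distribution $(p_d)_{d\ge0}$ with mean
$\mu\in(0,\infty)$ such that $n_d/n\to p_d$ for each $d$, and
$2m/n\to\mu$.
\end{condition}

Since $\sum_{d>L}dn_d/n\to\sum_{d>L}dp_d$ for each $L$, this implies
\begin{equation}\label{tail}
 \lim_{L\to\infty}\sup_n\sum_{d>L}dn_d/n=0 .
\end{equation}
We write $\tp_d:=dp_d/\mu$ and $f(x):=\sum_dp_dx^d$. For the simple
graph we assume, as in \cite{BJM}, one more condition.

\begin{condition}\label{C2}
$\sum_id_i^2=O(n)$.
\end{condition}

\subsection{Epidemic model}
Each edge \emph{transmits} with probability $p\in(0,1]$, independently
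of the other edges and of the vaccination. For a strategy $\mathsf v$,
let $G\vp$ consist of the unvaccinated vertices of $G$ and the
transmitting edges between them, and define $G^*\vp$ likewise. The
\emph{final size} $Z_n$ is the order of the component of a uniformly
chosen vertex of this graph.

\subsection{Vaccination strategies}
The strategies are the following. Their parameters do not depend
on $n$.
\begin{itemize}
\item[$\sU$:] Each vertex is vaccinated independently with probability
$v\in[0,1)$.
\item[$\sA$:] Each vertex is asked $\Po(c)$ times to name a random
friend, who is then vaccinated; here $0\le c<\infty$. Thus a half-edge
at a vertex of degree $d$ causes the other end of its edge to be
vaccinated with probability $1-e^{-c/d}$, independently of all other
half-edges. For this strategy we put
$\alpha:=\sum_{d\ge1}\tp_de^{-c/d}$.
\item[$\sEi$:] Each end of each edge is selected independently with
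probability $1-\alpha$, where $\alpha\in(0,1]$, and the vertices at
selected ends are vaccinated.
\item[$\sEii$:] Each edge is selected independently with probability
$1-\alpha$, where $\alpha\in(0,1]$, and both ends of every selected
edge are vaccinated.
\end{itemize}
The choices $v=0$, $c=0$ and $\alpha=1$ all mean no vaccination.

\section{Main results}\label{Sresults}

\subsection{The theorem}
We first give the idea, for $p=1$ and no vaccination. Suppose that a
union of a few components misses a fraction $x^2$ of the edges. We
shall see that it then misses a fraction close to $x^d$ of the vertices
of degree $d$. Counting the missed half-edges in two ways gives
$\mu x^2\approx xf'(x)$. This equation leaves room for only one size of
a large component, and for only one component of that size.

With vaccination, $f$ and $\mu$ are replaced by a function $g$ and a
number $\lambda$, defined from the following table. Its last column is
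$s_d:=\mu w_dt_d/\lambda$.
\begin{equation}\label{table}
\begin{array}{c|cccc}
 & w_d & t_d & \lambda & s_d\\ \hline
\sU   & 1-v      & p         & \mu p         & 1-v\\
\sA   & \alpha^d & pe^{-c/d} & \mu p\alpha^2 & \alpha^{d-2}e^{-c/d}\\
\sEi  & \alpha^d & p\alpha   & \mu p\alpha^2 & \alpha^{d-1}\\
\sEii & \alpha^d & p         & \mu p\alpha   & \alpha^{d-1}
\end{array}
\end{equation}
For $0\le x\le1$ let
\begin{align}
 g(x)&=\sum_{k\ge0}q_kx^k
 :=p_0w_0+\sum_{d\ge1}p_dw_d(1-t_d+t_dx)^d, \label{g}\\
 \varphi(x)&:=1-\frac{g'(1)-g'(x)}{\lambda}
 =1-\sum_{d\ge1}\tp_ds_d\bigl(1-(1-t_d+t_dx)^{d-1}\bigr).\label{phi}
\end{align}
In each case $\sum_d\tp_ds_d\le1$, so $\varphi$ is a probability
generating function. Let $\xi$ be its smallest fixed point in $[0,1]$,
and put
\begin{equation*}
 R:=\varphi'(1)=\sum_{d\ge1}(d-1)\tp_ds_dt_d\le\infty,
 \qquad \tau:=1-g(\xi)/g(1).
\end{equation*}
We exclude the case
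\begin{equation}\label{exc}
 p_0+p_2=1,\quad p=1,\quad\text{and no vaccination},
\end{equation}
in which the theorem is false; see Remark~\ref{Rexc}. Then $\varphi$ is
not the identity. Indeed, by \eqref{phi}, $\varphi(x)\equiv x$ forces
$p_d=0$ for $d\ge3$ and $\tp_2s_2t_2=1$; as no factor exceeds $1$, this
gives \eqref{exc}. By convexity, therefore,
\begin{equation}\label{sign}
 \varphi(x)>x\ \text{ on }[0,\xi),\qquad
 \varphi(x)<x\ \text{ on }(\xi,1),
\end{equation}
and $\xi<1$ exactly when $R>1$. Since $g$ is strictly increasing,
$\tau>0$ exactly when $R>1$.

Let $C_1$ and $C_2$ be the orders of the largest and second largest
components.

\begin{theorem}[Britton, Janson and Martin-L\"of]\label{Tmain}
Assume Condition~\ref{C1}, let $\mathsf v$ be any of the four
strategies, and exclude \eqref{exc}. Then $G^*\vp$ has $g(1)n+o_p(n)$
vertices, and
\begin{equation}\label{main}
 C_1(G^*\vp)=\tau g(1)n+o_p(n),\qquad C_2(G^*\vp)=o_p(n).
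\end{equation}
If $R\le1$, then $Z_n/n\to0$ in probability. If $R>1$, then
$Z_n/(g(1)n)$ converges in distribution to a variable that equals
$\tau$ with probability $\tau$ and $0$ otherwise. If Condition~\ref{C2}
also holds, all of this is true for $G\vp$ as well.
\end{theorem}

\subsection{The individual strategies}
Theorem~\ref{Tmain} combines Theorems 3.1--3.4, 5.4 and 5.6--5.9 of
\cite{BJM}. For $\sA$, $\sEi$ and $\sEii$, the function \eqref{phi}
generates the offspring distribution called $Y$, $Y_1$ and $Y_2$ there,
so $R$, $\xi$ and $g(\xi)/g(1)$ are the quantities $R$, $\tilde\pi$ and
$\pi$ of that paper. For $\sU$ we have
$\varphi(x)=v+(1-v)f'(1-p+px)/\mu$. The substitution
$\xi=v+(1-v)\tilde\pi$ gives the equations in the form used there,
\begin{equation*}
 \mu\tilde\pi=f'\bigl(1-p(1-v)(1-\tilde\pi)\bigr),\qquad
 1-\tau=f\bigl(1-p(1-v)(1-\tilde\pi)\bigr).
\end{equation*}

\begin{remark}\label{Rexc}
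In place of excluding \eqref{exc}, \cite{BJM} assumes $p_2<1$. This
overlooks isolated vertices. Let $N=\lfloor n/2\rfloor$ vertices have
degree $2$ and the rest degree $0$, with $p=1$ and no vaccination. In
$G^*$ the cycle through a given vertex of degree $2$ has length
$k\le N$ with probability
\begin{equation*}
 \frac1{2N-2k+1}\prod_{i=1}^{k-1}\frac{2N-2i}{2N-2i+1}\ge\frac1{2N-1}.
\end{equation*}
So \eqref{main} fails for every value of $\tau$, and $Z_n/n$ does not
tend to $0$ although $R=1$. The same is true for $G$, because the rest
of the graph is simple with probability tending to $e^{-3/4}$ as
$N-k\to\infty$ \cite{B}. See also \cite[Remark 2.7]{JL}.
Theorem~\ref{Tmain} covers every case of \cite{BJM} outside
\eqref{exc}.
\end{remark}

\section{Preliminaries on random pairings}\label{Sprel}

In this section the degree sequence is arbitrary, with $m$ edges. For a
set $S$ of vertices, let $K(S)$ be the union of the components that
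meet $S$, and define $x_S\in[0,1]$ by
\begin{equation*}
 mx_S^2=\text{the number of edges outside }K(S).
\end{equation*}

\begin{lemma}\label{Lkey}
Fix $d\ge1$ and $0<\eps<1$, let $m\ge m_0(d,\eps)$, and put
$\theta:=1+\eps^2/2$ and $J:=\lfloor\sqrt m\rfloor$. Let $S$ and $A$ be
disjoint sets of vertices, where $A$ consists of $a\ge\eps m$ vertices
of degree $d$. Then
\begin{equation}\label{key1}
 \P\Bigl(\bigl|\,|A\setminus K(S)|-ax_S^d\,\bigr|>\eps a\Bigr)
 \le2\theta^{-J}.
\end{equation}
If $d=1$, then also
\begin{equation}\label{key2}
 \P(x_S\le\eps/3)\le\theta^{-J}.
\end{equation}
\end{lemma}

\begin{proof}
For $|j|\le J$, consider the configuration multigraph in which $A$ has
$a+2j$ vertices of degree $d$ and the other vertices are unchanged. It
has $m+dj$ edges. Let $P_j(r,k)$ be the probability, in this model,
that $K(S)$ has $r$ vertices in $A$ and $k$ edges. Choosing first the
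$r$ vertices, then the rest of $K(S)$, and then the pairing outside
$K(S)$, we get
\begin{equation}\label{count}
 P_j(r,k)=\binom{a+2j}{r}\,\Gamma(r,k)\,
 \frac{(2m+2dj-2k-1)!!}{(2m+2dj-1)!!},
\end{equation}
where $(-1)!!=1$. Here $\Gamma(r,k)$ counts the ways to add to $r$
given vertices of degree $d$ a set of vertices from outside $A$ that
contains $S$, and to pair all the half-edges of the resulting set into
$k$ edges so that every component meets $S$. This number does not
depend on $j$.

Fix $(r,k)$ with $P_0(r,k)>0$, and write $u:=a-r$, $\ell:=m-k$,
$y:=u/a$ and $x:=\sqrt{\ell/m}$. Whenever $u+2j\ge0$, \eqref{count}
gives $P_{j+1}(r,k)/P_j(r,k)=X_j/Y_j$, where
\begin{align*}
 X_j&:=\prod_{i=1}^d\frac{2\ell+2dj+2i-1}{2m+2dj+2i-1}
      =x^{2d}+O(m^{-1/2}),\\
 Y_j&:=\prod_{i=1}^2\frac{u+2j+i}{a+2j+i}=y^2+O(m^{-1/2}).
\end{align*}
Both lie in $(0,1]$, and the implied constants depend only on $d$ and
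$\eps$.

If $y<x^d-\eps$, then $x^{2d}-y^2>\eps^2$. Hence $X_j/Y_j\ge\theta$
for $0\le j<J$, and
\begin{equation}\label{up}
 P_0(r,k)\le\theta^{-J}P_J(r,k).
\end{equation}
If $y>x^d+\eps$, then $u\ge\eps^2m\ge2J$, and in the same way
$Y_j/X_j\ge\theta$ for $-J\le j<0$. Hence
$P_0(r,k)\le\theta^{-J}P_{-J}(r,k)$. Since $P_J$ and $P_{-J}$ have
total mass $1$, summing over $(r,k)$ proves \eqref{key1}.

Finally, let $d=1$ and $x\le\eps/3$. As $u\le2\ell$, we have for
$0\le j<J$
\begin{equation*}
 \frac{X_j}{Y_j}\ge\frac{a^2}{(2\ell+2J)(2m+2J)}
 \ge\frac94-O(m^{-1/2})\ge\theta .
\end{equation*}
So \eqref{up} holds again, and summing proves \eqref{key2}.
\end{proof}

A \emph{switching} replaces two pairs of a pairing by two other pairs
on the same four half-edges. We use the Azuma--Hoeffding inequality in
the following standard form. Let $F$ be a function of the random
pairing and of $N$ further variables, independent of it and of each
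other. If a switching, or a change of one variable, changes $F$ by at
most $C$, then
\begin{equation}\label{azuma}
 \P(|F-\E F|\ge t)\le2\exp\bigl(-t^2/(2C^2(m+N))\bigr),\qquad t>0.
\end{equation}
(Reveal the variables and then the pairs, one at a time; see for
example \cite[Section 2]{BR}.)

\section{The giant component}\label{Sgiant}

An event holds \emph{with very high probability} (wvhp) if it fails
with probability $O(n^{-C})$ for every $C$. We write $X_n=o_*(b_n)$ if,
for every $\eps>0$, $|X_n|\le\eps b_n$ wvhp.

\subsection{The multigraph}
We allow some vertices of degree $1$ to be left out when the size of a
component is measured. They will later stand for the vaccinated
individuals. With no such vertices, the next result is the
Molloy--Reed theorem.

\begin{theorem}\label{Tcore}
For each $n$, consider a configuration multigraph with $M$ edges whose
vertices are coloured white or red in advance. Let all red vertices
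have degree $1$, and let $a_k$ white vertices have degree $k$. Suppose
that
\begin{equation}\label{hyp}
 \frac{a_k}n\to q_k\quad(k\ge0),\qquad \frac{2M}n\to\lambda>0,\qquad
 \lim_{L\to\infty}\sup_n\sum_{k>L}\frac{ka_k}n=0 .
\end{equation}
Let $g(x)=\sum_kq_kx^k$, suppose that
$\varphi(x)=1-(g'(1)-g'(x))/\lambda$ is not the identity, and let $\xi$
be its smallest fixed point in $[0,1]$. If $W_1\ge W_2\ge\cdots$ are
the numbers of white vertices in the components, then
\begin{equation*}
 W_1=\bigl(g(1)-g(\xi)\bigr)n+o_*(n),\qquad W_2=o_*(n).
\end{equation*}
\end{theorem}

\begin{proof}
Number the vertices $1,\dots,N$ and call their degrees $k_i$. By
\eqref{hyp}, $N=O(n)$ and $\max_ik_i=o(n)$, and there are
$(\lambda-g'(1))n+o(n)$ red vertices. In particular $\varphi$ is a
probability generating function, so \eqref{sign} holds. Also, uniformly
for $x\in[0,1]$,
\begin{equation}\label{sums}
 \sum_{i\text{ white}}x^{k_i}=ng(x)+o(n),\qquad
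 \sum_ik_ix^{k_i}=2Mx\varphi(x)+o(n).
\end{equation}

Let $\cS$ consist of the sets of at most two vertices and the sets
$\{1,\dots,j\}$, $j\le N$. Fix a colour and a degree $k$, and let $A$
be the set of vertices outside $S$ with this colour and degree. As
$|\cS|=O(n^2)$, \eqref{key1} and a union bound give
\begin{equation*}
 |A\setminus K(S)|=|A|x_S^k+o_*(n),\qquad\text{uniformly in }S\in\cS.
\end{equation*}
(If $|A|<\eps M$ the error is less than $\eps M$, and if $k=0$ it
vanishes.) By the last part of \eqref{hyp} we may sum over $k$, with
weight $1$ or $k$. Weight $1$ shows that the number of white vertices
in $K(S)$ is
\begin{equation}\label{white}
 \bigl(g(1)-g(x_S)\bigr)n+o_*(n),\qquad\text{uniformly for }|S|\le2 .
\end{equation}
Weight $k$ counts the half-edges outside $K(S)$, and shows that
$2Mx_S^2=\sum_{i\notin S}k_ix_S^{k_i}+o_*(n)$. With
$\psi(x):=x(\varphi(x)-x)$, this becomes, by \eqref{sums},
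\begin{equation}\label{balance}
 \psi(x_S)=\frac1{2M}\sum_{i\in S}k_ix_S^{k_i}+o_*(1),
 \qquad\text{uniformly in }S\in\cS.
\end{equation}
The first term on the right is negligible when $|S|\le2$, and it is
never negative. These two facts give the two bounds.

\emph{Upper bound.} Let $\eps>0$. We claim that wvhp $x_S>\xi-\eps$
for all $S$ with $|S|\le2$. We may assume $\xi>0$, so that
$\varphi(0)>0$. There are $\lambda\varphi(0)n+o(n)$ vertices of degree
$1$, so \eqref{key2} gives a constant $\delta>0$ such that wvhp all
these $x_S$ exceed $\delta$. They also avoid $[\delta,\xi-\eps]$ wvhp,
since $\psi$ is bounded away from $0$ there by \eqref{sign}, while
$\psi(x_S)=o_*(1)$ by \eqref{balance}. This proves the claim. Let $S$
meet the two components with most white vertices. As $\eps$ is
arbitrary, \eqref{white} yields
\begin{equation}\label{upper}
 W_1+W_2\le\bigl(g(1)-g(\xi)\bigr)n+o_*(n).
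\end{equation}
If $\xi=1$ we are done.

\emph{Lower bound.} Let $0<\eps<(1-\xi)/2$. By \eqref{sign}, $\psi$
has a negative maximum on $[\xi+\eps,1-\eps]$. So by \eqref{balance},
wvhp no $x_S$ with $S\in\cS$ lies in this interval. But
$x_{\{1,\dots,j\}}$ goes from $1$ to $0$ as $j$ goes from $0$ to $N$.
Hence it jumps over the interval when some vertex $j$ is added, and the
component of this vertex has at least
$\bigl((1-\eps)^2-(\xi+\eps)^2\bigr)M$ edges. Thus
$x_{\{j\}}^2\le\xi^2+4\eps$. As $\eps$ is arbitrary, \eqref{white} with
$S=\{j\}$ gives $W_1\ge(g(1)-g(\xi))n+o_*(n)$. Together with
\eqref{upper}, this proves both assertions.
\end{proof}

\subsection{The simple graph}
Under Conditions \ref{C1} and~\ref{C2}, the probability that $G^*$ is
simple stays bounded away from $0$ \cite{Jsimple}. We do not need that
theorem. As in \cite{BR}, our error probabilities are small enough for
a crude bound to suffice, and the usual switching argument
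(cf.\ \cite{McK}) provides one.

\begin{lemma}\label{Lsimple}
Under Conditions \ref{C1} and~\ref{C2},
$\P(G^*\text{ is simple})\ge n^{-O(1)}$ for large $n$. Hence an event
that holds wvhp still does so conditionally on $G^*$ being simple.
\end{lemma}

\begin{proof}
Call an edge \emph{bad} if it is a loop or is parallel to another
edge. The expected number of loops is at most $\sum_id_i^2/(2m-1)$, and
that of pairs of parallel edges is at most
$(\sum_id_i^2)^2/((2m-1)(2m-3))$. Both are bounded, so for some fixed
integer $B$ at least half of all pairings have at most $B$ bad edges.

In such a pairing, let $ij$ be a bad edge, possibly with $i=j$. Let $T$
consist of $i$, $j$ and their neighbours. Then $|T|=O(n^{1/2})$, so by
the Cauchy--Schwarz inequality $O(n^{3/4})$ edges meet $T$. For large
$n$ there is therefore an edge $i'j'$ that avoids $T$ and is not bad.
Switch $ij,i'j'$ to $ii',jj'$. Neither new edge is bad, so the number
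of bad edges drops. Thus half of all pairings are within $B$ switchings
of a simple one. At most $m^{2B}$ pairings are within $B$ switchings of
any given one, so $\P(G^*\text{ is simple})\ge m^{-2B}/2$.
\end{proof}

\subsection{Vaccination}
It remains to reduce the four strategies to Theorem~\ref{Tcore}.

\begin{proof}[Proof of Theorem~\ref{Tmain}]
We generate transmission and vaccination by coins that are independent
of each other and of the pairing. Each half-edge \emph{conducts} with
probability $\sqrt p$, and an edge transmits if both its halves
conduct. Each half-edge at a vertex of degree $d$ is \emph{marked} with
probability $1-b_d$, where $b_d$ and the vaccinated vertices are as
follows.
\begin{center}
\begin{tabular}{c|ccl}
 & $b_d$ & $\beta:=\sum_d\tp_db_d$ & a vertex is vaccinated if\\ \hline
$\sU$ & $1$ & $1$ & its own coin, of probability $v$, says so\\
$\sA$ & $e^{-c/d}$ & $\alpha$ & the far half of one of its edges is marked\\
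$\sEi$ & $\alpha$ & $\alpha$ & the far half of one of its edges is marked\\
$\sEii$ & $\sqrt\alpha$ & $\sqrt\alpha$ & either half of one of its edges is marked
\end{tabular}
\end{center}
Note that $\lambda=\mu p\beta^2$ in every case. Call a half-edge
\emph{good} if it conducts and is unmarked, and an edge \emph{open} if
both its halves are good. An edge between unvaccinated vertices carries
no mark. So $G^*\vp$ consists of the unvaccinated vertices and the open
edges between them.

\emph{Conditioning.} Let $\cF$ record all the coins and all the pairs
that are not open. It determines who is vaccinated, because no edge
with a mark is open. The half-edges that it leaves unpaired are all
good, so every pairing of them is consistent with $\cF$. Given $\cF$,
they are therefore paired uniformly at random.

Discard the edges that are not open. Colour the unvaccinated vertices
white, and split each vaccinated vertex into red vertices of degree
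$1$, one for each of its remaining half-edges. Given $\cF$, this is a
coloured configuration multigraph as in Theorem~\ref{Tcore}; define
$a_k$, $M$ and $W_j$ accordingly. Deleting the red vertices gives
$G^*\vp$ and disconnects no component, so $C_j(G^*\vp)=W_j$.

\emph{Degrees.} Fix $d$ and a vertex of degree $d$ in $G^*$. The
partners of its half-edges, chosen in turn, are each uniform among all
but at most $2d$ half-edges. So with probability $1-o(1)$ the vertex
has no loop, and the degrees at the far ends of its edges converge to
independent variables with law $(\tp_k)$. In the limit, each of its
edges has its near half unmarked with probability $b_d$, has its far
half unmarked with probability $\beta$, and transmits with probability
$p$, all independently. Comparing the table above with \eqref{table},
we see that in the limit the vertex is unvaccinated with probability
$w_d$, and given this it has $\Bi(d,t_d)$ open edges. Summing over $d$
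with the help of \eqref{tail}, we get $\E a_k/n\to q_k$, with $q_k$ as
in \eqref{g}.

Next, let $\gamma_h$ be the probability that the half-edge $h$ is good.
Then $\sum_h\gamma_h/n\to\sqrt p\,\mu\beta$ by \eqref{tail}, and so
\begin{equation*}
 \frac{2\E M}{n}=\frac1{n(2m-1)}\sum_{h\ne h'}\gamma_h\gamma_{h'}
 \to\mu p\beta^2=\lambda .
\end{equation*}
A switching, or a change of one coin, affects at most two edges and
four vertices, so it changes $M$ and each $a_k$ by at most $4$. By
\eqref{azuma}, wvhp $M$ and $a_0,\dots,a_{2m}$ are all within $n^{2/3}$
of their means. Call a value of $\cF$ \emph{typical} if this holds.
Since always $\sum_{k>L}ka_k\le\sum_{d>L}dn_d$, any sequence of typical
values, one for each large $n$, satisfies \eqref{hyp}.

\emph{Conclusion.} Fix $\eps>0$. For each $n$ take the typical value
that maximizes the conditional probability of the event
$|W_1-\tau g(1)n|+W_2>\eps n$, and apply Theorem~\ref{Tcore} to this
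sequence. Since $g(1)-g(\xi)=\tau g(1)$ and $\cF$ is typical wvhp, we
obtain \eqref{main} with errors $o_*(n)$. Likewise, the number of
unvaccinated vertices is $\sum_ka_k=g(1)n+o_*(n)$. Under
Condition~\ref{C2}, Lemma~\ref{Lsimple} transfers these estimates to
$G\vp$.

Finally, in either model and given the graph after vaccination, the
first case lies in the largest component with probability
$C_1/\sum_ka_k=\tau+o_p(1)$. Then $Z_n=C_1$, and otherwise
$Z_n\le C_2$. This gives the assertions about $Z_n$.
\end{proof}

\end{document}
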